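\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fpl}{\mathit{Fpl}}
\newcommand{\LP}{\mathit{LP}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{The refined Razumov--Stroganov correspondence\\
from one flip and one half-gyration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cantini and Sportiello proved that fully-packed loop configurations on a
dihedral domain, weighted by the position of the straight tile on one
side, solve the scattering equation of the $O(1)$ Dense Loop Model. We
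give a shorter proof, valid for all these domains, with or without a
puncture. The flip of one face groups the configurations into pairs and
singletons, and the operator $t\one+(1-t)\e_1$ exchanges the two weights
in each pair. A half-gyration makes the same exchange, and the theorem
follows. Di Francesco's 2004 conjecture and the ordinary
Razumov--Stroganov correspondence are then obtained in a few lines,
without any study of gyration orbits.
\end{abstract}

\section{Introduction}

The \emph{Razumov--Stroganov correspondence} identifies two vectors
indexed by non-crossing pairings, or \emph{link patterns}. The first
counts the \emph{fully-packed loop} configurations (FPL) on a square,
according to the way their black paths join the boundary points. The
second is the ground state of the \emph{$O(1)$ Dense Loop Model}, that is,
the stationary vector of a Markov chain driven by the Temperley--Lieb
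operators $\e_i$. The identity was conjectured in \cite{RS} and proven by
Cantini and Sportiello in \cite{CS11}, by means of the \emph{gyration}
with which Wieland \cite{Wie} had shown that the first vector is invariant
under the rotation $R$. Striker \cite{Str} later recast one step of that
proof in terms of toggle groups.

On a given side of the square an FPL has exactly one straight tile, whose
position $h$ is the \emph{refinement position}. Di Francesco \cite{DF}
conjectured that the enumeration with weight $t^{h-1}$ agrees, after
averaging over rotations, with the ground state of a one-parameter
deformation of the loop model. In \cite{CS14}, Cantini and Sportiello
proved this through a statement that needs no averaging. Call an FPL
\emph{black} or \emph{white} according to the colour of the external edge
at its refinement position. Let $\ket{\Psi(t)}$ be the weighted
enumeration of the black ones, with link patterns labelled from that edge.
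Their main theorem says that, on every \emph{dihedral domain},
\begin{equation}\label{eq:intro}
X(t)\ket{\Psi(t)}=R\ket{\Psi(t)},\qquad X(t)=t\one+(1-t)\e_1 .
\end{equation}

Their proof, the simplest we know of, projects \eqref{eq:intro} on the
kernel and on the image of $\e_1$. The first projection is verified with a
half-gyration. For the second, two further bijections are constructed,
each made of a face flip and a half-gyration, on opposite sides of the
refinement position and in opposite directions, and these are compared
through a full gyration.

In the present paper we prove \eqref{eq:intro} in one piece. The idea is
to enumerate the white configurations too, by a vector $\ket{\Phi(t)}$,
labelling their patterns from the black external edge just before the
refinement position. The flip of a single face then matches a black
configuration of pattern $\pi$ with a white one of pattern $\e_1\pi$, whose
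weight is $t$ times as large. On such a pair,
\begin{equation}\label{eq:swap}
X(t)\big(\ket{\pi}+t\,\ket{\e_1\pi}\big)=t\,\ket{\pi}+\ket{\e_1\pi},
\end{equation}
so $X(t)$ merely exchanges the two weights. A half-gyration exchanges the
two refinement positions, which has the same effect. Summing over all
configurations gives
\[
X(t)\ket{\Psi(t)}+\ket{\Phi(t)}=R\ket{\Psi(t)}+\ket{\Phi(t)},
\]
and the white configurations cancel.

The tools are not new. Lemma~\ref{lem:wie} and its proof are Wieland's, in
the generality reached in \cite{CS11,CS14}. The flip is the involution
$\tilde\e_1$ of \cite[Sec.~4.1]{CS14}, and the motion of the refinement
position under gyration is described in \cite[Lemma~5.1]{CS14}. Our
contribution is the exchange of weights \eqref{eq:swap} and the
cancellation above. They make the projections, the second flip and the two
composite bijections unnecessary. All the facts we need about FPL's are
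proven here.

Section~\ref{sec:DLM} introduces link patterns and the scattering
equation. Section~\ref{sec:FPL} introduces the domains, the refinement
position and gyration. The main theorem is proven in
Section~\ref{sec:main}. In Section~\ref{sec:DF} we deduce Di Francesco's
conjecture and the ordinary correspondence.

\section{Link patterns and the $O(1)$ Dense Loop Model}\label{sec:DLM}

\subsection{The Temperley--Lieb operators}

Place $N\ge2$ points, labelled counter-clockwise modulo $N$, on the
boundary of a disk. For $N$ even, $\LP(N)$ is the set of their pairings by
non-crossing arcs. In $\LP^*(N)$ the disk has a puncture. For $N$ even,
one also records on which side of each arc the puncture lies. For $N$ odd,
one of the points is paired with the puncture, and only the pairing is
recorded. We treat the three cases together, and write $\ket{\pi}$ for the
basis vector associated to a pattern $\pi$.

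An arc is the \emph{short arc} $(i,i+1)$ if it runs along the boundary
segment from $i$ to $i+1$, without cutting off the puncture. The operator
$R$ increases all labels by one. The operator $\e_i$ joins, along this
segment, the strands that ended at $i$ and $i+1$, erases the closed loop
that may result, and adds a new short arc $(i,i+1)$. Thus $\e_i\pi=\pi$
exactly when $\pi$ has this short arc, and
\[
\e_i^2=\e_i,\qquad R\,\e_iR^{-1}=\e_{i+1},\qquad R^N=\one .
\]

\subsection{The scattering equation}

With $X(t)=t\one+(1-t)\e_1$, the \emph{scattering equation} (at site $1$)
is
\begin{equation}\label{eq:scat}
X(t)\ket{\Psi}=R\ket{\Psi}.
\end{equation}
Its solutions are fixed by the scattering matrix $(R^{-1}X(t))^N$. To
normalise them, let $m=\lfloor N/2\rfloor$, and let $\rho$ be the
\emph{rainbow} pattern with arcs $\{k,N+1-k\}$, $1\le k\le m$, each of
which separates the segment from $N$ to $1$ from the puncture, if there is
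one. The following fact is standard.

\begin{proposition}\label{prop:unique}
For $0<t<1$, equation \eqref{eq:scat} has a unique solution
$\ket{\Psi_{O(1)}(t)}$ with component $1$ on $\rho$, and every solution is
a multiple of it.
\end{proposition}

\begin{proof}
The solutions are the invariant vectors of the Markov chain that goes from
$\pi$ to $R^{-1}\pi$ with probability $t$, and to $R^{-1}\e_1\pi$ with
probability $1-t$. As $R^N=\one$, the chain can perform any product of
rotations and $\e_i$'s. Apply in turn $\e_1\e_3\cdots\e_{2m-1}$, then
$\e_2\e_4\cdots\e_{2m-2}$, and so on down to $\e_m$. The first product
gives the same pattern whatever the starting point, and the others nest
its arcs around $(m,m+1)$. A final $R^{-m}$ gives $\rho$. Hence the chain
has a single closed class, which contains $\rho$, and the claim follows
from the Perron--Frobenius theorem.
\end{proof}

By Cramer's rule, $\ket{\Psi_{O(1)}(t)}$ is rational in $t$. On a pattern
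$\pi$ without the short arc $(1,2)$, equation \eqref{eq:scat} reads
$\Psi(R^{-1}\pi)=t\,\Psi(\pi)$. So the distinct rainbows
$\rho,R^{-1}\rho,\dots$ have components $1,t,\dots$, which is the
normalisation used in \cite{CS14}.

\section{Fully-packed loops}\label{sec:FPL}

\subsection{Dihedral domains}

Let $\Lambda$ be a connected graph drawn in a disk, with $2N$ vertices of
degree $1$ on the boundary and all other vertices in the interior. The
$2N$ external edges are called \emph{legs}, and are numbered
counter-clockwise modulo $2N$. The face between legs $i$ and $i+1$ is the
\emph{boundary face} $F_i$, and the remaining faces are \emph{inner}. The
sides of a face are the edges met on walking around it, legs included. We
assume the following.
\begin{itemize}
\item[(D1)] Inner faces have at most four sides. Boundary faces have two
or three sides, and at least one of them has two. Those with two sides are
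called \emph{corners}.
\item[(D2)] If $N$ is even, all internal vertices have degree $4$. There
may be one puncture, inside an inner face with at most two sides.
\item[(D3)] If $N$ is odd, all internal vertices have degree $4$, except
one of degree $2$. This vertex is on no leg, and is the puncture.
\end{itemize}
We write $\LP(\Lambda)$ for $\LP^*(N)$ if there is a puncture, and for
$\LP(N)$ otherwise.

The dihedral domains of \cite[Sec.~3.2]{CS14} are obtained from a
rectangular grid by removing square blocks at up to three corners, and
joining in pairs the edges severed by each block. In domains of the second
kind, one also subdivides an edge lying between two inner faces with at
most three sides. These domains have properties (D1)--(D3) by
construction, and we use nothing else about them. They include the
$n\times n$ square and its half-turn and quarter-turn quotients considered
in \cite{CS14}.

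To choose a \emph{reference side}, number the legs so that $F_0$ is a
corner, and let $L\ge1$ be the least index for which $F_L$ is a corner.
For $0<i<L$, let $r_i$ be the side of $F_i$ that is not a leg. Let $r_0$ be
leg $0$ and $r_L$ be leg $L+1$. Then $r_i$ is a side of $F_i$ for all
$0\le i\le L$. For $1\le i\le L$, leg $i$ ends at a vertex of degree $4$,
where it lies between $r_{i-1}$ and $r_i$.

\subsection{Configurations and their refinement position}

An \emph{FPL} is a black and white colouring of the edges, in which the
legs alternate in colour and every internal vertex has as many black as
white half-edges. We call $\fpl$ the set of all FPL's on $\Lambda$, and
$\fpl_+$, $\fpl_-$ the subsets in which leg $1$ is black or white,
respectively.

If leg $i$ is black in $\phi$, the open black paths give a pattern
$\Pi(\phi,i)\in\LP(\Lambda)$, in which legs $i,i+2,i+4,\dots$ have labels
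$1,2,3,\dots$. A change of starting point is a rotation:
\begin{equation}\label{eq:relabel}
\Pi(\phi,i)=R\,\Pi(\phi,i+2).
\end{equation}

\begin{lemma}\label{lem:h}
For each $\phi\in\fpl$ there is a unique $h(\phi)\in\{1,\dots,L\}$ such
that, for $0\le i\le L$,
\begin{equation}\label{eq:h}
h(\phi)\le i\quad\Longleftrightarrow\quad
\text{$r_i$ and leg $i$ have different colours.}
\end{equation}
\end{lemma}

\begin{proof}
The condition on the right fails for $i=0$ and holds for $i=L$. If it
holds for $i-1$, then $r_{i-1}$ has the colour of leg $i$. The other two
half-edges at the end of this leg then have the opposite colour, so the
condition holds for $i$.
\end{proof}

By \eqref{eq:h}, $h(\phi)$ is the only $i$ for which $r_{i-1}$ and $r_i$
have the same colour. It is therefore the position of the straight tile,
the \emph{refinement position} of \cite{CS14}. We call $\phi$ \emph{black}
or \emph{white} according to the colour of leg $h(\phi)$.

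\subsection{Wieland gyration}

Internal vertices have even degree, so the faces can be shaded as a
checkerboard, each edge being a side of exactly one shaded face. Given
$\phi$, choose the shading in which $F_i$ is shaded when leg $i$ is white.
An inner face is \emph{alternating} if the colours alternate all around
it. The \emph{half-gyration} $G\phi$ is obtained by reversing the colour
of every edge, except the sides of the shaded alternating inner faces.
(In \cite{CS14} this map is $H^{-1}$.)

\begin{lemma}[Wieland]\label{lem:wie}
The map $G$ is a bijection of $\fpl$ that exchanges $\fpl_+$ and $\fpl_-$.
If leg $i$ is black in $\phi$, then $\Pi(G\phi,i-1)=\Pi(\phi,i)$.
\end{lemma}

\begin{proof}
The half-edges at an internal vertex are partitioned into one or two
shaded angles. If such an angle has $d$ black half-edges in $\phi$, it has
$2-d$ in $G\phi$. All legs are reversed, so $G\phi$ is an FPL with the
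opposite boundary colours. For a fixed shading the rule is an involution,
hence $G$ maps $\fpl_\pm$ bijectively onto $\fpl_\mp$.

Call a shaded angle a \emph{gate} if $d=1$. The gates of $\phi$ and $G\phi$
are the same, and they cut the open black paths into pieces, each running
along a single shaded face. In an alternating inner face the pieces do not
change. In any other inner face the number of gates is even and smaller
than the number of sides, so it is $0$ or $2$. With no gate, the face does
not contribute to open paths. With two gates, it has at least three sides
and so contains no puncture, and the piece between the gates is moved
across the face to the complementary sides. Finally, a shaded boundary
face $F_{i-1}$ has exactly one gate, and the piece from this gate to the
end of leg $i$ is replaced by a piece to the end of leg $i-1$. Thus each
open path is deformed without crossing the puncture, while its boundary
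ends slide back by one leg.
\end{proof}

\section{The correspondence for the scattering equation}\label{sec:main}

\subsection{The theorem and the exchange of weights}

Fix $\Lambda$ and a reference side, and define
\[
\ket{\Psi(t)}=\sum_{\phi\ \mathrm{black}}t^{h(\phi)-1}\,
\ket{\Pi(\phi,h(\phi))}.
\]

\begin{theorem}[{Cantini--Sportiello \cite[Theorem~4.1]{CS14}}]
\label{thm:main}
For every dihedral domain and every reference side,
\[
X(t)\ket{\Psi(t)}=R\ket{\Psi(t)} .
\]
Consequently $\ket{\Psi(t)}=K_\Lambda(t)\ket{\Psi_{O(1)}(t)}$, where
$K_\Lambda(t)$ is a polynomial whose non-zero coefficients are positive
integers.
\end{theorem}

For any $\phi\in\fpl$, set
\[
j(\phi)=\begin{cases}h(\phi)&\text{if $\phi$ is black,}\\
h(\phi)-1&\text{if $\phi$ is white,}\end{cases}
\qquad\qquad \pi(\phi)=\Pi(\phi,j(\phi)).
\]
Thus $j=j(\phi)$ is characterised by the fact that leg $j$ is black and
$h(\phi)\in\{j,j+1\}$. The white counterpart of $\ket{\Psi(t)}$ is
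\[
\ket{\Phi(t)}=\sum_{\phi\ \mathrm{white}}t^{h(\phi)-1}\,\ket{\pi(\phi)}.
\]
Let $\gamma$ be the shaded face that has $r_j$ as a side. We call $\phi$
\emph{flippable} if $\gamma$ is an alternating inner face. Its \emph{flip}
$\phi^*$ is then obtained by reversing the colours around $\gamma$, as in
Figure~\ref{fig:flip}. The theorem rests on two lemmas, one about the
half-gyration and one about the flip.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15,
  bl/.style={line width=2pt},wh/.style={dashed}]
\begin{scope}
\fill[gray!25] (1,0) rectangle (2,1);
\draw[wh] (0.2,0)--(2,0)--(2,-0.8);
\draw[wh] (1,1)--(2,1);
\draw[bl] (1,-0.8)--(1,1);
\draw[bl] (3,-0.8)--(3,0)--(2,0)--(2,1);
\node at (1.5,0.5) {$\gamma$};
\node[below] at (0.5,0) {\small$r_{j-1}$};
\node[below] at (1.5,0) {\small$r_j$};
\node[below] at (2.5,0) {\small$r_{j+1}$};
\node[below] at (1,-0.8) {\small$j$};
\node[below] at (2,-0.8) {\small$j+1$};
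\node[below] at (3,-0.8) {\small$j+2$};
\node at (1.8,1.45) {$\phi$, with $h=j$};
\end{scope}
\node at (4.1,0.1) {$\longleftrightarrow$};
\begin{scope}[xshift=4.9cm]
\fill[gray!25] (1,0) rectangle (2,1);
\draw[wh] (0.2,0)--(1,0)--(1,1);
\draw[wh] (2,-0.8)--(2,1);
\draw[bl] (1,-0.8)--(1,0)--(3,0)--(3,-0.8);
\draw[bl] (1,1)--(2,1);
\node at (1.5,0.5) {$\gamma$};
\node[below] at (1,-0.8) {\small$j$};
\node[below] at (2,-0.8) {\small$j+1$};
\node[below] at (3,-0.8) {\small$j+2$};
\node at (1.8,1.45) {$\phi^*$, with $h=j+1$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:flip}The flip. White edges are dashed. In both
configurations, legs $j$ and $j+2$ carry the labels $1$ and $2$.}
\end{figure}

\begin{lemma}\label{lem:gyr}
Let $\phi\in\fpl$ and $j=j(\phi)$. One of the following holds:
\begin{itemize}
\item $G\phi$ is white, $h(G\phi)=j$ and $\pi(\phi)=\pi(G\phi)$;
\item $G\phi$ is black, $h(G\phi)=j+1$ and $\pi(\phi)=R\,\pi(G\phi)$.
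\end{itemize}
Moreover, $h(G\phi)\ne h(\phi)$ if and only if $\phi$ is flippable.
\end{lemma}

\begin{lemma}\label{lem:flip}
\emph{(a)} If $\phi$ is white, or is not flippable, then
$\e_1\pi(\phi)=\pi(\phi)$.

\noindent\emph{(b)} The flip groups the flippable configurations into
pairs $\{\phi,\phi^*\}$, with $\phi$ black, $\phi^*$ white,
$j(\phi^*)=j(\phi)$ and $\pi(\phi^*)=\e_1\pi(\phi)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that
\begin{equation}\label{eq:key}
X(t)\big(\ket{\Psi(t)}+\ket{\Phi(t)}\big)
=\sum_{\phi\in\fpl}t^{h(G\phi)-1}\ket{\pi(\phi)}
=R\ket{\Psi(t)}+\ket{\Phi(t)} .
\end{equation}
A configuration that is not flippable contributes equally to the first two
expressions, since $X(t)$ fixes its pattern and $G$ preserves its
refinement position. Consider a pair $\{\phi,\phi^*\}$, with $j=j(\phi)$
and $\pi=\pi(\phi)$. Its refinement positions are $j$ and $j+1$, and by
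Lemma~\ref{lem:gyr} those of $G\phi$ and $G\phi^*$ are $j+1$ and $j$. Its
contributions to the first two expressions are thus the two sides of
\[
X(t)\big(t^{j-1}\ket{\pi}+t^{j}\ket{\e_1\pi}\big)
=t^{j}\ket{\pi}+t^{j-1}\ket{\e_1\pi},
\]
which holds because $\e_1^2=\e_1$. This proves the first equality in
\eqref{eq:key}. The second is Lemma~\ref{lem:gyr}, with $G\phi$ taken as
the summation variable.

By Lemma~\ref{lem:flip}(a), $X(t)\ket{\Phi(t)}=\ket{\Phi(t)}$. So
$\ket{\Phi(t)}$ cancels from \eqref{eq:key}, leaving the scattering
equation. By Proposition~\ref{prop:unique}, the last statement holds with
$K_\Lambda(t)$ the component of $\ket{\Psi(t)}$ on $\rho$. This is a sum of
monomials $t^{h(\phi)-1}$.
\end{proof}

\subsection{Proof of the two lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:gyr}]
The boundary faces $F_{j-1}$ and $F_{j+1}$ are shaded, so $G$ reverses all
their sides. By \eqref{eq:h}, it preserves the conditions $h>j-1$ and
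$h\le j+1$ (these are automatic when $j=0$ and $j=L$, respectively). Hence
$h(G\phi)\in\{j,j+1\}$. Also, $G$ reverses leg $j$, and it reverses $r_j$
unless $\phi$ is flippable. By \eqref{eq:h} with $i=j$, the refinement
position changes exactly in the flippable case.

In $G\phi$, leg $j$ is white and leg $j+1$ is black, and
Lemma~\ref{lem:wie} gives $\pi(\phi)=\Pi(G\phi,j-1)$. If $h(G\phi)=j$,
this is $\pi(G\phi)$ by definition. If $h(G\phi)=j+1$, it is
$R\,\pi(G\phi)$ by \eqref{eq:relabel}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flip}]
Write $j=j(\phi)$.

(a) If $\phi$ is white, then $h(\phi)=j+1$, and $r_j$ and $r_{j+1}$ are
black by \eqref{eq:h}. So a black path runs from leg $j$ to leg $j+2$
along $F_j$ and $F_{j+1}$. It is the short arc $(1,2)$ of $\pi(\phi)$. If
$\phi$ is black and not flippable, then Lemma~\ref{lem:gyr} shows that
$G\phi$ is white and that $\pi(\phi)=\pi(G\phi)$, so the same conclusion
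holds.

(b) As $\gamma$ is inner, $r_j$ is not a leg, so $0<j<L$. Every angle of
$\gamma$ has one half-edge of each colour, hence $\phi^*$ is an FPL with
the same legs as $\phi$. The flip reverses $r_j$, but not $r_{j\pm1}$,
whose shaded faces are $F_{j\pm1}$. By \eqref{eq:h} it exchanges $h=j$
with $h=j+1$. It therefore preserves $j$ and $\gamma$, and is an
involution exchanging black and white flippable configurations.

Now let $\phi$ be black, so that $r_j$ is white and $r_{j+1}$ is black.
The paths with labels $1$ and $2$ reach the two ends of $r_j$, along leg
$j$ and along leg $j+2$ and $r_{j+1}$ respectively. They continue on the
sides of $\gamma$ next to $r_j$. Being alternating, $\gamma$ has four or
two sides.

If it has four, the flip cuts both paths at these sides, joins their
beginnings through $r_j$, and joins their remainders through the fourth
side. (A remainder has length zero if the cut ends at the vertex of degree
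$2$.) None of $F_j$, $F_{j+1}$, $\gamma$ has a puncture inside, so this is
the action of $\e_1$. If $\gamma$ has two sides, the two paths are a
single arc. The flip replaces it by the short arc $(1,2)$ and changes no
other arc, which is again the action of $\e_1$.
\end{proof}

\section{From the refined correspondence to Di Francesco's conjecture and
the ordinary correspondence}\label{sec:DF}

The usual enumeration labels the pattern from a fixed leg:
\[
\ket{\Psi'(t)}=\sum_{\phi\in\fpl_+}t^{h(\phi)-1}\,\ket{\Pi(\phi,1)}.
\]
Let $\Sym=\frac1N\sum_{k=0}^{N-1}R^k$. The next statement is the form of
Di Francesco's conjecture proven in \cite[Theorem~5.1]{CS14}, through an
analysis of the orbits of gyration. With $\ket{\Phi(t)}$ at hand, one
summation is enough.

\begin{theorem}\label{thm:DF}
For every dihedral domain and every reference side,
$\Sym\ket{\Psi'(t)}=\Sym\ket{\Psi(t)}$.
\end{theorem}

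\begin{proof}
Evaluate $\sum_{\phi\in\fpl}t^{j(\phi)}\ket{\pi(\phi)}$ first from the
definition of $j$, and then through Lemma~\ref{lem:gyr}. This gives
\[
t\ket{\Psi(t)}+\ket{\Phi(t)}=R\ket{\Psi(t)}+t\ket{\Phi(t)} .
\]
Applying $\Sym$ and dividing by $1-t$, we get
$\Sym\ket{\Phi(t)}=\Sym\ket{\Psi(t)}$. Now, the configurations of $\fpl_+$
with refinement position $h$ are all the black ones with this position if
$h$ is odd, and all the white ones if $h$ is even. Also, $\Pi(\phi,1)$ is a
rotation of $\pi(\phi)$. So each coefficient of $\Sym\ket{\Psi'(t)}$ is the
corresponding coefficient of $\Sym\ket{\Psi(t)}$ or of $\Sym\ket{\Phi(t)}$,
and these two agree.
\end{proof}

The passage to $t=1$ is then made as in \cite{CS14}.

\begin{corollary}[Ordinary Razumov--Stroganov correspondence]
Let $H_0=\sum_{i=1}^N(\e_i-\one)$. Then $H_0\ket{\Psi'(1)}=0$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} at $t=1$ shows that $\ket{\Psi(1)}$ is invariant
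under $R$. So is $\ket{\Psi'(1)}$, by \eqref{eq:relabel} and two
applications of Lemma~\ref{lem:wie}. Hence the two vectors are equal, by
Theorem~\ref{thm:DF}. Applying $\Sym$ to the scattering equation and
dividing by $1-t$ gives the polynomial identity
$\Sym\,(\e_1-\one)\ket{\Psi(t)}=0$. Therefore
\[
H_0\ket{\Psi(1)}=\sum_{k=0}^{N-1}R^k(\e_1-\one)R^{-k}\ket{\Psi(1)}
=N\,\Sym\,(\e_1-\one)\ket{\Psi(1)}=0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{RS} A.\,V.~Razumov and Yu.\,G.~Stroganov,
\emph{Combinatorial nature of ground state vector of $O(1)$ loop model},
Theor. Math. Phys. \textbf{138} (2004) 333--337, arXiv:math/0104216.

\bibitem{CS11} L.~Cantini and A.~Sportiello,
\emph{Proof of the Razumov--Stroganov conjecture},
J. Combin. Theory Ser. A \textbf{118} (2011) 1549--1574, arXiv:1003.3376.

\bibitem{Wie} B.~Wieland,
\emph{A large dihedral symmetry of the set of alternating sign matrices},
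Electron. J. Combin. \textbf{7} (2000) R37, arXiv:math/0006234.

\bibitem{Str} J.~Striker,
\emph{The toggle group, homomesy, and the Razumov--Stroganov
correspondence}, Electron. J. Combin. \textbf{22}(2) (2015) P2.57,
arXiv:1503.08898.

\bibitem{DF} P.~Di Francesco,
\emph{A refined Razumov--Stroganov conjecture},
J. Stat. Mech. (2004) P08009, arXiv:cond-mat/0407477.

\bibitem{CS14} L.~Cantini and A.~Sportiello,
\emph{A one-parameter refinement of the Razumov--Stroganov
correspondence}, J. Combin. Theory Ser. A \textbf{127} (2014) 400--440,
arXiv:1202.5253. Sections and statements are cited with the numbering of
the arXiv version of February 2012.

\end{thebibliography}

\end{document}
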